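\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Problem}[Theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\PSL}{{\rm PSL}_2(\Z)}

\title{Commutators in the Universal Askey--Wilson Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ denote the universal Askey--Wilson algebra over a field $\F$, with generators $A$, $B$, $C$. Terwilliger proved that the three subalgebras generated by two of $A$, $B$, $C$ intersect in $\Delta[\Delta,\Delta]\Delta+\F1$. We give a short proof that starts from the defining relations and uses no other presentation of $\Delta$. It shows something stronger: the commutators of $\Delta$ span the same vector space as the commutators of the subalgebra generated by $A$, $B$. Independently of this, we give a new proof that the modular group acts faithfully on $\Delta$, and we shorten the proofs of the theorems on the basis and center of $\Delta$.
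\end{abstract}

\section{Introduction}

The Askey--Wilson algebra goes back to Zhedanov \cite{Zh}. It has since appeared in connection with quantum groups, double affine Hecke algebras and skein algebras; see the survey \cite{avatars}. In \cite{T} Terwilliger defined a central extension $\Delta$ and worked out its basic ring theory. Our subject is his theorem on the ideal generated by the commutators of $\Delta$.

We begin with notation. Throughout, $\F$ is any field and $q\in\F$ satisfies $q\neq0$, $q^4\neq1$. Thus the scalars
\[
\kappa=q+q^{-1},\qquad \delta=q-q^{-1}
\]
are nonzero. Algebras are associative and unital, and subalgebras contain $1$. Write $[u,v]=uv-vu$ and $[u,v]_q=quv-q^{-1}vu$. For subspaces $H$, $K$ of an algebra, $HK$ and $[H,K]$ denote the spans of the elements $hk$ and $[h,k]$, where $h\in H$, $k\in K$. Angle brackets denote the subalgebra generated by the enclosed elements.

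\begin{Definition}[{\cite[Definitions 1.2, 1.3]{T}}]
The {\it universal Askey--Wilson algebra} $\Delta$ is the $\F$-algebra on generators $A$, $B$, $C$, subject to the requirement that the elements $\alpha$, $\beta$, $\gamma$ determined by
\begin{equation}\label{eq:rel}
[B,C]_q=\delta(\alpha-\kappa A),\qquad
[C,A]_q=\delta(\beta-\kappa B),\qquad
[A,B]_q=\delta(\gamma-\kappa C)
\end{equation}
be central. We write $Z$ for the center of $\Delta$.
\end{Definition}

By the symmetry of the definition, $\Delta$ has an automorphism $\rho$ of order $3$ that sends $(A,B,C)\mapsto(B,C,A)$ and $(\alpha,\beta,\gamma)\mapsto(\beta,\gamma,\alpha)$. Here is the theorem to be proved.

\begin{Theorem}[{\cite[Theorem 11.15]{T}}]\label{thm:main}
$\Delta[\Delta,\Delta]\Delta+\F1=\langle A,B\rangle\cap\langle B,C\rangle\cap\langle C,A\rangle$.
\end{Theorem}

The difficulty is to show that $\OO=\langle A,B\rangle$ contains $\Delta[\Delta,\Delta]\Delta$. The only earlier proof known to us is that of \cite{T}. There $\alpha$, $\beta$ are computed in terms of $A$, $B$, $\gamma$, and this leads to a second presentation of $\Delta$. One of its quartic relations gives $[A,B]\gamma\in[\OO,\OO]$. The ideal of $\OO$ generated by $[A,B]$ is then shown to contain $[\OO,\OO]$, to be an ideal of $\Delta$, and to equal $\Delta[\Delta,\Delta]\Delta$ \cite[Lemmas 11.11--11.13]{T}. A related computation appears in \cite[Section 4]{Can}.

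Like \cite{T}, we regard $\Delta$ as generated by $\OO$ and $\gamma$. Our observation is that the space $[\OO,\OO]$ is itself closed under multiplication by $\gamma$, for a reason that is visible in \eqref{eq:rel}. The second presentation and the auxiliary ideal are then unnecessary, and we obtain the sharper equality $[\Delta,\Delta]=[\OO,\OO]$, which we have not seen elsewhere. The one tool is the identity
\begin{equation}\label{eq:cyc}
[uv,w]=[u,vw]+[v,wu].
\end{equation}
Its use in Lemma \ref{lem:span} is standard, and is familiar from Herstein's work on Lie ideals \cite[Chapter 1]{Her}.

Sections 2, 3 contain the entire proof of Theorem \ref{thm:main}. Sections 4--6 are independent of that proof, and treat the other principal structure theorems of \cite{T}. In Section 4 we prove that the action of $\PSL$ is faithful, using the quantum torus as in Frohman and Gelca \cite{FG}. In Sections 5, 6 we obtain the basis and the center. In these two sections the strategy remains that of \cite{T}, and our contribution is only to shorten it. No result of \cite{T} is assumed.

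\section{The subspace $[\Delta,\Delta]$}

In this section we show that $\OO=\langle A,B\rangle$ contains the ideal $\Delta[\Delta,\Delta]\Delta$.

\begin{Lemma}\label{lem:gamma}
We have $\Delta=\sum_{n\geq0}\OO\gamma^n$. Moreover $A\gamma$ and $B\gamma$ lie in $\OO+Z$.
\end{Lemma}

\begin{proof}
By the third equation in \eqref{eq:rel}, $C\in\kappa^{-1}\gamma+\OO$. This gives the first assertion. It also gives
\[
[C,A]_q\in\delta\kappa^{-1}A\gamma+\OO,\qquad [B,C]_q\in\delta\kappa^{-1}B\gamma+\OO .
\]
By the other two equations in \eqref{eq:rel}, both left-hand sides lie in $\OO+Z$.
\end{proof}

\begin{Lemma}\label{lem:span}
We have $[\OO,\OO]=[A,\OO]+[B,\OO]$.
\end{Lemma}

\begin{proof}
The elements $u\in\OO$ such that $[u,\OO]\subseteq[A,\OO]+[B,\OO]$ form a subspace that contains $1$, $A$, $B$. By \eqref{eq:cyc} this subspace is closed under multiplication, so it is all of $\OO$.
\end{proof}

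\begin{Proposition}\label{prop:key}
We have $[\Delta,\Delta]=[\OO,\OO]$ and $\Delta[\Delta,\Delta]\Delta\subseteq\OO$.
\end{Proposition}

\begin{proof}
By the two lemmas and since $\gamma$ is central,
\[
\gamma[\OO,\OO]=[A\gamma,\OO]+[B\gamma,\OO]\subseteq[\OO+Z,\OO]=[\OO,\OO].
\]
Now $\Delta=\sum_n\OO\gamma^n$ yields
\[
[\Delta,\Delta]=\sum_n\gamma^n[\OO,\OO]=[\OO,\OO],\qquad
\Delta[\Delta,\Delta]\Delta=\sum_n\OO\,\gamma^n[\OO,\OO]\,\OO\subseteq\OO.\qedhere
\]
\end{proof}

\section{The 2-sided ideal $\Delta[\Delta,\Delta]\Delta$}

Abbreviate $I=\Delta[\Delta,\Delta]\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:key}, $I+\F1\subseteq\langle A,B\rangle$. Applying $\rho$, which preserves $I$, we get the same inclusion for $\langle B,C\rangle$ and $\langle C,A\rangle$.

For the reverse inclusion, note that the defining relations of $\Delta$ say only that certain commutators vanish. Hence $\Delta/I$ is the free algebra on $A$, $B$, $C$ modulo all commutators, which is the polynomial algebra in three variables. If $u$ lies in all three subalgebras, then its image in $\Delta/I$ is a polynomial that involves none of the variables. So $u\in I+\F1$.
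\end{proof}

\begin{Note}
The values of the coefficients in \eqref{eq:rel} played no part. The same proof applies if the three central elements are
\[
a_1A+b_1BC+c_1CB,\qquad a_2B+b_2CA+c_2AC,\qquad a_3C+b_3AB+c_3BA,
\]
for any scalars with $a_i\neq0$ and $b_i+c_i\neq0$. In place of applying $\rho$, one repeats Section 2 for each pair of generators.
\end{Note}

\section{The modular group and the quantum torus}

We now turn to automorphisms. Consider the vectors $\mathbf a=(1,0)$, $\mathbf b=(0,1)$, $\mathbf c=(-1,-1)$ in $\Z^2$. Define $R,S\in{\rm SL}_2(\Z)$ by
\[
R:\ \mathbf a\mapsto\mathbf b\mapsto\mathbf c\mapsto\mathbf a,\qquad
S:\ \mathbf a\mapsto\mathbf b\mapsto-\mathbf a.
\]
The images of $R$, $S$ in $\PSL$ have orders $3$, $2$, and $\PSL$ is the free product of the cyclic groups that they generate \cite{Alp}.

\begin{Lemma}[{\cite[Theorem 3.1]{T}}]
There is an automorphism $\sigma$ of $\Delta$, of order $2$, that swaps $A$, $B$ and fixes $\gamma$. Hence $\PSL$ acts on $\Delta$, with $R$, $S$ acting as $\rho$, $\sigma$.
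\end{Lemma}

\begin{proof}
Define $C'$ by $[B,A]_q=\delta(\gamma-\kappa C')$. The identity $[u,[v,u]_q]_q=[[u,v]_q,u]_q$ holds in any algebra, and gives $[A,C']_q=[C,A]_q$ and $[C',B]_q=[B,C]_q$. So \eqref{eq:rel} remains true with $(B,A,C',\beta,\alpha,\gamma)$ in place of $(A,B,C,\alpha,\beta,\gamma)$. This substitution defines an endomorphism $\sigma$. Its square fixes the generators $A$, $B$, $\gamma$.
\end{proof}

The next definition and the product formula below come from \cite[Sections 3, 4]{FG}. For the action on the torus see also \cite[Section 2]{KF}.

\begin{Definition}
The {\it quantum torus} $\mathbb T$ is the $\F$-algebra with basis $\{e_{\mathbf u}\}_{\mathbf u\in\Z^2}$ and product $e_{\mathbf u}e_{\mathbf v}=q^{\det(\mathbf u,\mathbf v)}e_{\mathbf u+\mathbf v}$. Each $g\in{\rm SL}_2(\Z)$ acts on $\mathbb T$ as the automorphism $e_{\mathbf u}\mapsto e_{g\mathbf u}$. Put $x_{\mathbf u}=-e_{\mathbf u}-e_{-\mathbf u}$.
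\end{Definition}

\begin{Lemma}\label{lem:pi}
There is a homomorphism $\pi:\Delta\to\mathbb T$ that sends $A$, $B$, $C$ to $x_{\mathbf a}$, $x_{\mathbf b}$, $x_{\mathbf c}$. It satisfies $\pi\rho=R\pi$ and $\pi\sigma=S\pi$.
\end{Lemma}

\begin{proof}
If $\det(\mathbf u,\mathbf v)=1$ then
\[
x_{\mathbf u}x_{\mathbf v}=-qx_{\mathbf u+\mathbf v}-q^{-1}x_{\mathbf u-\mathbf v},\qquad
x_{\mathbf v}x_{\mathbf u}=-q^{-1}x_{\mathbf u+\mathbf v}-qx_{\mathbf u-\mathbf v},
\]
so $[x_{\mathbf u},x_{\mathbf v}]_q=-\delta\kappa x_{-\mathbf u-\mathbf v}$. Applying this to $(\mathbf b,\mathbf c)$, $(\mathbf c,\mathbf a)$, $(\mathbf a,\mathbf b)$ we get \eqref{eq:rel} with $\alpha=\beta=\gamma=0$. So $\pi$ exists. The maps $\pi\rho$, $R\pi$ agree on $A$, $B$, $C$, and the maps $\pi\sigma$, $S\pi$ agree on $A$, $B$, $\gamma$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 3.13]{T}}]
The group $\PSL$ acts faithfully on $\Delta$.
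\end{Theorem}

\begin{proof}
Let $g\in{\rm SL}_2(\Z)$ be a word in $R$, $S$ whose image in $\PSL$ fixes $A$ and $B$. By Lemma \ref{lem:pi}, $x_{g\mathbf a}=x_{\mathbf a}$ and $x_{g\mathbf b}=x_{\mathbf b}$. So $g\mathbf a=\pm\mathbf a$ and $g\mathbf b=\pm\mathbf b$. The signs agree since $\det g=1$, so $g=\pm1$.
\end{proof}

\section{A basis for $\Delta$}

Order the words in $A$, $B$, $C$ by length, and then lexicographically with $A<B<C$. We use the following case of Bergman's Diamond Lemma \cite[Theorem 1.2]{Ber}. Consider relations in the free algebra on $A$, $B$, $C$ over a commutative ring $P$. Assume that their leading words are distinct, have length $2$, and have coefficient $1$. Assume also that whenever relations $r$, $r'$ have leading words $xy$, $yz$, the element $rz-xr'$ is a $P$-linear combination of elements $ur''v$ with leading word less than $xyz$. Here $u$, $v$ are words and $r''$ is a relation. Then the words with no leading word as a factor form a $P$-basis for the quotient algebra.

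In \cite{T} the hypothesis is verified by reducing a word in two ways; see also \cite{RW}. We use \eqref{eq:cyc} instead. This device is borrowed from the theory of algebras defined by a potential \cite{BT,EG}.

\begin{Theorem}[{\cite[Theorem 4.1]{T}}]\label{thm:basis}
The elements $A^iB^jC^k\alpha^r\beta^s\gamma^t$ $(i,j,k,r,s,t\geq0)$ form an $\F$-basis for $\Delta$.
\end{Theorem}

\begin{proof}
Let $P$ be the polynomial algebra over $\F$ in three variables $\alpha$, $\beta$, $\gamma$. Then $\Delta$ is the free $P$-algebra on $A$, $B$, $C$ modulo
\[
r_A=[B,C]_q-\delta(\alpha-\kappa A),\quad
r_B=[C,A]_q-\delta(\beta-\kappa B),\quad
r_C=[A,B]_q-\delta(\gamma-\kappa C).
\]
The leading terms are $-q^{-1}CB$, $qCA$, $-q^{-1}BA$, so the only overlap is $CBA$. Two applications of \eqref{eq:cyc} give $[A,r_A]+[B,r_B]+[C,r_C]=0$ in the free algebra. In other words
\[
r_AA-Cr_C=Ar_A+Br_B-r_BB-r_CC.
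\]
The leading words on the right are $ACB$, $BCA$, $CAB$, $BAC$, and each is less than $CBA$. After rescaling the relations, the Diamond Lemma shows that the words $A^iB^jC^k$ form a $P$-basis.
\end{proof}

\section{The center of $\Delta$}

We keep the notation $P=\F[\alpha,\beta,\gamma]$. The Casimir element of \cite{T} is
\[
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma.
\]
The following calculation is a rearrangement of the one in \cite[Section 6]{T}.

\begin{Lemma}\label{lem:cas}
The element $\Omega$ is central.
\end{Lemma}

\begin{proof}
Put $X=[A,B]_q=\delta(\gamma-\kappa C)$ and $Y=[C,A]_q=\delta(\beta-\kappa B)$. Since $qABC-qBCA=XC-BY$,
\[
\Omega-\rho(\Omega)=XC-BY-\delta(\gamma-\kappa C)C+\delta B(\beta-\kappa B)=0.
\]
So it suffices to show that $A\rho(\Omega)=\Omega A$. The terms $qABCA$, $q^2A^3$, $qA^2\alpha$ cancel in the difference, leaving
\[
A\rho(\Omega)-\Omega A=(qXB+q^{-1}BX-\beta X)-(qCY+q^{-1}YC-\gamma Y).
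\]
Both expressions in parentheses equal $\delta(\kappa B\gamma+\kappa C\beta-\beta\gamma-\kappa qCB-\kappa q^{-1}BC)$.
\end{proof}

Working with leading terms, we can now find $Z$ without the second basis constructed in \cite[Section 7]{T}.

\begin{Theorem}[{\cite[Section 8]{T}}]
If $q$ is not a root of unity, then $Z$ is the polynomial algebra over $\F$ on $\Omega$, $\alpha$, $\beta$, $\gamma$.
\end{Theorem}

\begin{proof}
Order the triples $(i,j,k)$ by $i+j+k$, and then lexicographically. This is a well-ordering compatible with addition. By Theorem \ref{thm:basis}, each nonzero $u\in\Delta$ has a leading term $pA^iB^jC^k$ with $0\neq p\in P$. By \eqref{eq:rel}, modulo $P$-multiples of shorter words,
\[
BA\equiv q^2AB,\qquad CB\equiv q^2BC,\qquad CA\equiv q^{-2}AC.
\]
Therefore the leading term of $uA$ is $q^{2j-2k}$ times that of $Au$, and the leading term of $Cu$ is $q^{2j-2i}$ times that of $uC$. Also, the leading term of $\Omega^\ell$ is a power of $q$ times $A^\ell B^\ell C^\ell$. In particular the powers of $\Omega$ are linearly independent over $P$.

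Suppose $u$ is central. Since $q$ is not a root of unity, $i=j=k$. Subtracting a suitable $P$-multiple of $\Omega^i$ and using Lemma \ref{lem:cas}, we obtain a central element that is zero or has a smaller leading triple. By induction $u\in P[\Omega]$.
\end{proof}

\section{Directions for further research}

We close with two problems suggested by Proposition \ref{prop:key}.

\begin{Problem}
The proposition shows that the natural map $\OO/[\OO,\OO]\to\Delta/[\Delta,\Delta]$ is injective. Equivalently, every linear functional on $\OO$ that vanishes on commutators extends to such a functional on $\Delta$. Find a basis for each of the two quotients.
\end{Problem}

\begin{Problem}
In \cite[Problem 12.1]{T} Terwilliger proposes analogs of $\Delta$ for the other families in the Askey scheme. Determine for which of these the commutator space equals that of the subalgebra generated by $A$, $B$.
\end{Problem}

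\end{document}
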